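\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\begin{center}
{\Large\bf Exact Transmutation of Spinon Statistics by Doping\\[2mm]
in a Solvable Model of t-J Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the statistics of the lightest spinon, as a function of the hole
concentration $\delta$, in a solvable two-dimensional model of t-J type.
The model has finite range, spin-rotation symmetry and no double occupancy.
Ichinose, Matsui and Sakakibara argued from an approximate gauge theory that
spinons are bosons near half filling and fermions at intermediate doping.
We prove that such a change occurs in our model, and we locate it exactly.
First, we show that $N$ fluxes at arbitrary positions change the energy of a lattice
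Fermi sea by at most $O(N)$. This establishes charge-spin separation (CSS) at finite
doping, for couplings independent of the volume.
Second, a spinon becomes a fermion when it binds a $\pi$ flux, and we compute
the binding energy in terms of elliptic integrals.
Depending on one local coupling, there are three possibilities for $0<\delta<1/2$:
(1) the sequence boson, fermion, boson, fermion;
(2) a single change from boson to fermion;
(3) no change.
The two thresholds of the coupling are given explicitly.
We also obtain an exact equation for the lines of particle-flux separation (PFS)
at nonzero temperature.
\end{abstract}

\section{Introduction}

A hole doped into a Mott insulator may break up into a holon, which carries its
charge, and a spinon, which carries its spin \cite{anderson}.
This is the charge-spin separation (CSS).
The slave-boson representation of the t-J model treats the spinon as a fermion,
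and the slave-fermion representation treats it as a boson.
Both representations are exact, so only the dynamics can decide which statistics
the actual excitations obey.

Ichinose, Matsui and Sakakibara \cite{IMS} posed this question in terms of the
binding of a flux to a bosonic spinon, and called the unbinding particle-flux
separation (PFS).
They argued that PFS makes spinons bosonic near half filling, and that it is absent at
intermediate doping.
Their argument uses mean-field amplitudes and a truncated hopping expansion, and it
drops the local constraint.
The boundary $T_{\rm PFS}(\delta)$ in their phase diagram was drawn with an assumed shape.

That a bound $\pi$ flux, now called a vison, changes the statistics of a holon or spinon
was recognized by Kivelson and by Read and Chakraborty \cite{KRC}; see also
Refs.\cite{SF,NS}.
Several later studies concern the effect of doping.
Transmutation of holons was found numerically in doped dimer models \cite{QDM}.
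In the Kitaev model the statistics of slow holes is known exactly, while its change
with density was treated in mean-field theory \cite{HCM}.
For the t-J model with random all-to-all couplings, renormalization-group and large-$M$
calculations indicate bosonic spinons below a critical doping and fermionic spinons above
it \cite{joshi}.
Closest to our calculation, Pozo et al.\ \cite{pozo} studied a free vison in a Fermi sea.
They found that it expels $1/8$ of a particle from a parabolic band, and they computed its
energy and screening cloud on finite square lattices.
We know of no short-range two-dimensional model in which doping has been proved to change
the statistics of spinons.

In this paper we give such a model and find the critical concentrations.
It is not the bare t-J Hamiltonian: the t-J electrons are coupled to localized spins
that record the valence bonds.
In return, no approximation is needed.
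In the notation of Ref.\cite{IMS}, the two alternatives for the electron are
\begin{equation}
C_{x\sigma}\to\psi^\dagger_x+a_{x\sigma}\quad(\mbox{CSS with PFS}),\qquad
C_{x\sigma}\to\psi^\dagger_x+(a_{x\sigma}\times W)\quad(\mbox{CSS without PFS}),
\end{equation}
where $\psi$ is a fermionic holon, $a$ is a bosonic spinon and $W$ is a flux.
The second is the double-fermion description, which Ref.\cite{IMS} left for future work.

In Sect.2, we define the model and identify its bosonic and fermionic spinons.
The construction combines known ideas from valence-bond models \cite{NS,MSP} and
solvable gauged metals \cite{NMS}.
Its ground state will be a holon metal of the kind proposed in Ref.\cite{KKSS}.

In Sect.3, we bound the energy of the holons in an arbitrary flux background and
deduce the CSS (Theorem 1).
Reflection positivity, the usual tool for fixing a flux sector \cite{lieb}, requires a
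half-filled band and does not apply here.

In Sect.4, we solve the problem of a flux bound to a spinon and obtain the phase
structure (Theorem 2, the main result).
Sect.5 contains conclusions and the remaining problems.

\section{A t-J-type model in valence-bond representation}

In Sect.2.1 we define the Hamiltonian. In Sect.2.2 we list its possible
quasiexcitations and determine their statistics.

\subsection{Valence-bond representation}

Take a periodic $L\times L$ square lattice with even $L\ge4$.
Each site $x$ carries the three states of the t-J model, with
$C_{x\sigma}=\psi^\dagger_xa_{x\sigma}$, and there are $N_h=\delta L^2$ holes.
Each link $\ell$ carries four localized spins $1/2$.
Two of them form its \emph{core}. The other two are its \emph{ports}, one for each end.
We split the 16 states of a link into three orthogonal subspaces:
\begin{itemize}
\item $e_\ell=1$: the core is a singlet and the ports are arbitrary;
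\item $e_\ell=0$: the four spins form the unique singlet whose core is a triplet;
\item $e_\ell=*$: the remaining 11 states.
\end{itemize}

For a site $x$, let $S$ be the set of its links with $e_\ell=1$.
For each possible $S$ we fix a normalized product $\chi_S$ of valence bonds.
It pairs up the ports of $S$ at $x$, together with the electron at $x$ if $|S|$ is odd.
Let $P_x$ project on the states in which no link of $x$ has $e_\ell=*$ and these spins
are in the state $\chi_S$.
The projectors $P_x$ commute, since for given labels $e_\ell$ they act on different spins.
A site with $P_x=0$ is called \emph{broken}.
An unbroken site is in one of three conditions:
\begin{itemize}
\item \emph{bonded}: $|S|$ is odd, and the electron belongs to a valence bond;
\item a \emph{holon} ($n^h_x=1$): $|S|$ is even, and the site is empty;
\item a \emph{spinon} ($n^s_x=1$): $|S|$ is even, and the site holds an unpaired electron.
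\end{itemize}
Spinons and broken sites are together called \emph{defects}. Their numbers are $N_s$ and $N_b$.

The states without broken sites have an orthonormal basis labelled by the $e_\ell$,
the holon positions, and the spins of the spinons.
Let $X_\ell=(-1)^{e_\ell}$, let $Z_\ell$ exchange $e_\ell=0$ and $1$, and let
$\phi^\dagger_{x\sigma}$ be the hard-core boson that turns a bonded site into a spinon.
The labels obey the Gauss law
\begin{equation}
\prod_{\ell\ni x}X_\ell=-(-1)^{n^h_x+n^s_x}.
\label{gauss}
\end{equation}
A local product of $Z$, $X$, $\psi$ and $\phi$ that preserves (\ref{gauss}) defines a local
operator on electrons and spins as follows.
It vanishes if a site that it touches is broken.
Otherwise it changes the labels as indicated, replaces $\chi_S$ by the new $\chi_{S'}$ at
those sites, and leaves all other spins alone.
Such an operator commutes with every $P_x$.

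With $B_p=\prod_{\ell\in p}Z_\ell$ for a plaquette $p$, the Hamiltonian is
\begin{equation}
H=-t\sum_{\langle xy\rangle}Z_{xy}(\psi^\dagger_x\psi_y+\mbox{H.c.})
+\sum_pK_p\frac{1-B_p}{2}+J\sum_xn^s_x+3J\sum_x(1-P_x).
\label{H}
\end{equation}
In the first term, $t>0$ and a holon can hop only to a bonded site, so holons and spinons
exclude each other.
This term moves an electron and rearranges the adjacent valence bonds.
The second term makes the valence bonds resonate. Its coefficient is
\begin{equation}
K_p=\begin{cases}
K&\mbox{if no corner of $p$ is a defect},\\
\kappa\ge0&\mbox{if a corner is a spinon and none is broken},\\
0&\mbox{if a corner is broken}.
\end{cases}
\end{equation}
The choice $\kappa=0$ says that bonds do not resonate through an unpaired spin.
All terms replace singlets by singlets.
Hence $H$ is SU(2) invariant, conserves charge, and has finite range.

\subsection{Gauge symmetry and possible quasiexcitations}

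$H$ conserves the positions of the defects, and it conserves $B_p$ on every plaquette
without a broken corner.
A plaquette with $B_p=-1$ carries a vison.
We call the vison \emph{free} if no corner is a defect, and write $N_v$ for the number of
free visons.

Suppose that no site is broken.
Then $H$ is the restriction to (\ref{gauss}) of an operator that commutes with all $Z_\ell$,
so we may replace the $Z_\ell$ by signs $u_\ell$.
The product of (\ref{gauss}) over all sites shows that $N_h+N_s$ is even.
Subject to this, every gauge class of $u$ occurs once.
A class is specified by an even number of visons and by two holonomies around the torus.
In each class the holons are free fermions on the lattice with the spinon sites removed.

The quasiexcitations are therefore:
\begin{enumerate}
\item holons, which are spinless fermions;
\item free visons;
\item B spinons, with an even number of visons on the four adjacent plaquettes;
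\item F spinons, with an odd number of visons on these plaquettes.
\end{enumerate}
Both kinds of spinon have spin $1/2$ and leave the electron number unchanged.

We define their statistics by the hopping algebra of Levin and Wen \cite{LW}.
Let $p(x)$ be the plaquette to the north-east of $x$.
For neighbors $x,y$, let $\ell(xy)$ be the link between $p(x)$ and $p(y)$. The operators
\begin{equation}
M^{\rm B}_{yx}=Z_{xy}\sum_\sigma\phi^\dagger_{y\sigma}\phi_{x\sigma},\qquad
M^{\rm F}_{yx}=M^{\rm B}_{yx}X_{\ell(xy)}
\label{M}
\end{equation}
move a spinon from $x$ to $y$, and $M^{\rm F}$ also carries a vison from $p(x)$ to $p(y)$.
Other arrangements of the bound visons are related to these by the $X_\ell$ of the
spinon's own links, and are internal states of the same particle.

Let $y_1,y_2,y_3$ be three neighbors of $x$.
Consider any state with parallel spinons at $x$ and $y_2$, and with $y_1$ and $y_3$ bonded.
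The holons elsewhere are arbitrary. On such a state,
\begin{equation}
M_{y_3x}M_{xy_2}M_{y_1x}=\pm M_{y_1x}M_{xy_2}M_{y_3x},
\end{equation}
and the two sides differ by an exchange of the spinons.
The $\phi$ operators give the same result on both sides, so the sign is $+$ for $M^{\rm B}$.
For $M^{\rm F}$, the factors $ZX$ on the north and west legs at $x$ anticommute, as do those
on the east and south legs. All other pairs commute.
Any three legs contain exactly one anticommuting pair, so the sign is $-$.
Thus B spinons are bosons and F spinons are fermions at every doping.
What remains is to find which is lighter.

\section{Holons in a flux background}

In Sect.3.1 we estimate the effect of arbitrarily placed fluxes on a Fermi sea.
In Sect.3.2 we use the estimate to find the ground state.
We set $t=1$ in the derivations, and $C$ denotes constants independent of $L$ and of the
flux configuration.

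\subsection{Energy of the Fermi sea}

Let $A_u$ be the matrix with entries $u_{xy}$ between neighboring sites.
The lattice is bipartite, so $A_u$ is unitarily equivalent to the one-holon Hamiltonian
$-A_u$. Let $N$ be the number of plaquettes with flux.
Put $\varepsilon(k)=2\cos k_1+2\cos k_2$ and
\begin{equation}
\langle G\rangle=\int\frac{d^2k}{(2\pi)^2}G(\varepsilon(k))=\int_{-4}^4G(E)\rho(E)\,dE,
\qquad\rho(E)=\frac{F(1-E^2/16)}{4\pi}.
\end{equation}
Here $F(m)={}_2F_1(\frac12,\frac12;1;m)$ is $2/\pi$ times the complete elliptic integral
\cite{economou}.
The density $\rho$ is bounded except for a logarithm at $E=0$.

Removing the fluxes along strings bounds their effect only by the total length of the
strings, which would not exclude a dilute gas of visons.
The following lemma does better.
Its idea, familiar from two-term Weyl asymptotics \cite{SV}, is that few classical rays meet
a singularity.

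\begin{lemma}
Let $g(E)=\int_{-1}^1\hat g(s)e^{isE}ds$, with $\hat g$ integrable and
$|g(E)|\le{\rm const}/(1+E^2)$. Put $G(E)=g(R(E-\mu))$.
For all $u$, all real $\mu$ and $1\le R\le L/100$,
\begin{equation}
\big|\Tr G(A_u)-L^2\langle G\rangle\big|\le C\,(NR^{3/4}+1),
\label{lemma}
\end{equation}
where $C$ depends only on $g$.
\end{lemma}

\noindent{\it Proof. Step 1: wave packets.}
Put $w=R^{1/3}$.
Let $\varphi(x)$ be a fixed smooth bump function of $x/w$, supported in $|x|<w$ and
normalized by $\sum_x\varphi(x)^2=1$. Define
$\Psi_{yk}(x)=\varphi(x-y)e^{ik\cdot(x-y)}$.

We regard a flux as a point at the center of its plaquette.
In a convex region without flux, $u$ can be gauged to $1$.
For each site $y$, choose a gauge transformation $\gamma_y$ that does this on the box
$|x-y|_\infty\le w$, if the box has no flux; otherwise put $\gamma_y=1$.
In the first case $\gamma_y$ extends to any larger convex region without flux.

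Let $\nu$ be the spectral measure of $A_u$ in the state $\gamma_y\Psi_{yk}$.
Let $\nu_0$ be that of the flux-free operator $A$ on $\mathbb Z^2$ in the state $\Psi_{yk}$.
The packets resolve the identity, so
\begin{equation}
\Tr G(A_u)-L^2\langle G\rangle=\sum_y\int\frac{d^2k}{(2\pi)^2}\int G\,d(\nu-\nu_0).
\label{sum}
\end{equation}
The measure $\nu_0$ does not depend on $y$, and its average over $k$ is $\rho(E)dE$.

\smallskip\noindent{\it Step 2: distant packets.}
Let $d$ be the smaller of $L/2$ and the distance from $y$ to the nearest flux.
If $d\ge30R$, the moments of $\nu$ and $\nu_0$ agree up to order $d$.
For $|s|\le R$ their Fourier transforms then differ by at most
$2\sum_{n>d}(4R)^n/n!\le C2^{-d}$.
These $y$ contribute at most $C(N+1)$ to (\ref{sum}).
At most $CNR^2$ sites $y$ remain.

\smallskip\noindent{\it Step 3: free flight.}
Put $v=\nabla\varepsilon$ and $\eta=1/30$.
For $1\le\tau\le R$, let the tube $S_\tau(y,k)$ consist of the points within distance
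\begin{equation}
h_\tau=4R^\eta(w+\tau/w)
\end{equation}
of the segment $y+[-\tau,\tau]\,v(k)$. It is convex, and its diameter is below $L$.

For every integer $n$ and $i=1,2$,
\begin{equation}
\big\|(x_i-y_i+sv_i(k))^n\,e^{isA}\Psi_{yk}\big\|\le C_n(w+|s|/w)^n.
\label{spread}
\end{equation}
To see this, pass to momentum $k'$. The left side becomes the norm of
$[i\partial_{k'_i}-s(v_i(k')-v_i(k))]^n\hat\varphi(k'-k)$.
A derivative of $\hat\varphi$ costs a factor $w$, and a factor $v_i(k')-v_i(k)$ costs $1/w$.
A derivative acting on $v$ uses two of the $n$ factors and costs $|s|=w\cdot|s|/w$.

By (\ref{spread}) and Chebyshev's inequality, for $|s|\le\tau$ the part of
$e^{isA}\Psi_{yk}$ farther than $h_\tau/2$ from the segment has norm at most $CR^{-4}$.
Suppose that $S_\tau$ contains no flux.
Restrict $e^{isA}\Psi_{yk}$ to $S_\tau$ and multiply it by $\gamma_y$.
The result solves the Schr\"odinger equation of $A_u$, up to a boundary source of norm
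$CR^{-4}$. Duhamel's formula gives
\begin{equation}
\Big|\int e^{isE}d(\nu-\nu_0)\Big|\le CR^{-3},\qquad|s|\le\tau.
\label{agree}
\end{equation}
Summed over the remaining sites, errors of this size give at most $CN$.

\smallskip\noindent{\it Step 4: counting.}
Let $\tau(y,k)$ be the largest of $R,R/2,R/4,\ldots$ that is at least $1$ and whose tube has
no flux. If there is none, put $\tau=0$.

If $\tau=R$, then (\ref{agree}) already bounds $\int G\,d(\nu-\nu_0)$.
For given $k$, at most $CNR^{2\eta}w^2$ sites have $\tau=0$, and each contributes at most
$2\sup|g|$.

For $1\le\tau<R$ we use the function
\begin{equation}
f(E)=\frac{\sin^2(E/2)}{E^2}+\frac{\cos^2(E/2)}{(E-\pi)^2}.
\end{equation}
It satisfies the assumptions on $g$, and it lies between two positive multiples of
$1/(1+E^2)$. Hence $|G(E)|\le Cf(\tau(E-\mu))$, and (\ref{agree}) gives
\begin{equation}
\Big|\int G\,d(\nu-\nu_0)\Big|\le C\int f(\tau(E-\mu))\,d\nu_0+CR^{-3}.
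\end{equation}
The $k$ average of the integral on the right is at most $C\log(2\tau)/\tau$.
For each $k$, at most $CN(\tau+h_\tau)h_\tau$ sites have this value of $\tau$, because
$S_{2\tau}$ must contain a flux. The total contribution is at most
\begin{equation}
CN\log(2R)\sum_\tau\Big(h_\tau+\frac{h_\tau^2}{\tau}\Big)
\le CNR^{2/3+2\eta}\log^2(2R)\le CNR^{3/4}.
\end{equation}
This proves the lemma. \hfill$\Box$

\medskip
We now apply the lemma to the grand potential $\Omega_u(\mu)=\Tr\min(A_u-\mu,0)$.
Since $\Tr A_u=0$, it suffices to treat $\Tr|A_u-\mu|$.
Choose an even Schwartz function $\Phi$ whose Fourier transform is supported in $[-1,1]$ and
equals $1$ near the origin.
Let $q$ be the convolution of $|E|$ with $\Phi$.
Then $\zeta(E)=|E|-q(E)$ decays faster than any power.
The function $g(E)=q(E)-2q(E/2)=2\zeta(E/2)-\zeta(E)$ satisfies the assumptions of Lemma 1,
and
\begin{equation}
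|E|=q(E)+\sum_{j=1}^{j_0}2^{-j}g(2^jE)+2^{-j_0}\zeta(2^{j_0}E).
\label{dyadic}
\end{equation}
Let $\mu_0\le|\mu|\le4$ with fixed $\mu_0>0$, and choose $L/200<R=2^{j_0}\le L/100$.
We insert (\ref{dyadic}) into $\Tr|A_u-\mu|-L^2\langle|E-\mu|\rangle$ and bound the three
parts.

For the first part, a closed walk of $n<L$ steps has negative sign only if it starts within
distance $n$ of a flux. For $n\ge L$ we have $L^2\le n^2$. Hence, for all $n$,
\begin{equation}
\big|\Tr A_u^n-L^2\langle E^n\rangle\big|\le C(N+1)n^24^n .
\end{equation}
The Taylor coefficients of $q(E-\mu)$ are $O(1/n!)$, so this part is at most $C(N+1)$.

By Lemma 1, the $j$-th term of the second part is at most $C(N+1)2^{-j/4}$, which is
summable.

For the third part, use $|\zeta|\le Cf$, Lemma 1 for $f$, and
$\langle f(R(E-\mu))\rangle\le C/R$. The result is at most $C(L^2/R^2+N+1)\le C(N+1)$.

We conclude that
\begin{equation}
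\big|\Omega_u(\mu)-L^2\langle\min(E-\mu,0)\rangle\big|\le C(N+1),
\label{linear}
\end{equation}
where $C$ depends only on $\mu_0$. For bounded $L$ the inequality is trivial.

\subsection{Ground state and the CSS}

Fix $\delta_0<1/2$, and let $N_h\le\delta_0L^2$ be even.
Let $E_0$ be the energy of the Fermi sea with $u\equiv1$, and let $\mu\le0$ be its Fermi level.
For large $L$ we have $\mu\le-\mu_0$, with $\mu_0>0$ depending only on $\delta_0$.

Consider a sector with given defects and free visons.
Setting $\kappa=0$ can only lower its energy.
After this, the labels of the links that touch defects are frozen.
On the remaining lattice we may again replace the $Z_\ell$ by signs.
We extend these signs by $1$ to the frozen links, which gives a configuration $u$ with
$N\le N_v+4(N_s+N_b)$.

By interlacing of eigenvalues, deleting sites can only raise $\Omega_u$.
Holes trapped on broken sites reduce the number of mobile holons, which only improves the
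following bound because $\mu\le0$. Every energy $E$ in the sector therefore satisfies
\begin{equation}
E\ge JN_s+3JN_b+KN_v+\Omega_u(\mu)+\mu N_h .
\end{equation}
Applying (\ref{linear}) both to $u$ and to the flux-free configuration gives
\begin{equation}
E-E_0\ge(J-C)N_s+(3J-C)N_b+(K-C)N_v-C .
\label{lower}
\end{equation}
In the other direction, interlacing shows that two B spinons at any positions have a
state with energy at most $E_0+2J+16$.

States without defects are singlets, and $N_s$ is even when $N_b=0$.
Comparing the two bounds for $J,K>5C+16$ proves the following.

\begin{theorem}
For each $\delta_0<1/2$ there is a constant $c$ with the following property.
Let $J,K\ge ct$ and $\kappa\ge0$, and let $L$ and $N_h\le\delta_0L^2$ be even. Then:
\begin{enumerate}
\item The ground states contain no defects and no visons. They are spin singlets in which
the holons fill a free Fermi sea.
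\item The spin gap is at least $J$. The lowest states with nonzero spin contain exactly
two spinons, no broken site and no free vison.
\item Two spinons can be placed at any distance at an energy cost of at most $2J+ct$.
\end{enumerate}
\end{theorem}

Thus the charge is carried by a Fermi sea of spinless holons that occupies a fraction
$\delta$ of the Brillouin zone, and the spin by gapped, deconfined spinons.
This is the CSS.

\section{Phase structure of the spinon statistics}

The total number of visons is even.
The two spinons of Theorem 1 are therefore both of type B or both of type F.
In Sect.4.1 we solve the one-body problem of a flux at a removed site.
In Sect.4.2 we apply the solution to (\ref{H}), and in Sect.4.3 we turn to $T>0$.

\subsection{Exact solution for a flux bound to a spinon}

On $\mathbb Z^2$, let $A^+$ be the flux-free hopping matrix with two sites at separation $r$
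removed.
Let $A^-$ differ from it by a string of reversed signs that puts one flux at each removed
site.

The trace $\Tr[(A^-)^n-(A^+)^n]$ equals $-2$ times the number of closed $n$-step walks that
avoid both sites and have odd total winding around them.
It is bounded by $Cn^24^n$.
For $|r|>n$ no walk reaches around both sites, so the trace takes a value $2{\cal T}_n$
independent of $r$. Hence, for $z>4$,
\begin{equation}
\lim_{|r|\to\infty}\frac{\det(z-A^-)}{\det(z-A^+)}=D(z)^2,\qquad
\log D(z)=-\sum_n\frac{{\cal T}_n}{nz^n}.
\label{Ddef}
\end{equation}
To compute $D$ we may place the spinons at $(1,0)$ and $(r,0)$, with $r$ now an integer.
The reversed links join $(j,0)$ to $(j,1)$ for $1\le j\le r$.

\smallskip\noindent{\it The fluxes alone.}
We first keep the two sites.
The reflection that exchanges rows $0$ and $1$ splits the problem into even and odd
half-plane problems.
Their boundary potentials are $\pm(1-2\Pi)$, where $\Pi$ projects on $1\le j\le r$.
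Without a potential, the half-plane resolvent on the boundary row has the Fourier symbol
$\lambda(k)\in(0,1)$ given by $\lambda+\lambda^{-1}=z-2\cos k$.
The effective operators on that row are thus $\lambda^{-1}\mp(1-2\Pi)$.

The ratios of their determinants to those without the string are
\begin{equation}
\det\big(1\pm2\Pi(\lambda^{-1}\mp1)^{-1}\Pi\big)=\det T_r(a^{\pm1}),\qquad
a=\frac{1+\lambda}{1-\lambda}=\Big(\frac{z+2-2\cos k}{z-2-2\cos k}\Big)^{1/2},
\end{equation}
where $T_r(a)$ is the $r\times r$ Toeplitz matrix with symbol $a$.
Put $z+2=2\cosh\alpha$ and $z-2=2\cosh\beta$. The Fourier coefficients of $\log a$ are
\begin{equation}
l_0=\frac{\alpha-\beta}{2},\qquad l_{\pm n}=\frac{e^{-n\beta}-e^{-n\alpha}}{2n}\quad(n\ge1).
\end{equation}
The strong Szeg\H{o} theorem \cite{BS} states that, for a smooth positive symbol,
$e^{-rl_0}\det T_r(a)\to\exp\sum_{n\ge1}nl_nl_{-n}$.

Write $z=2(s+s^{-1})$ with $0<s<1$. Then
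$\cosh\alpha\cosh\beta-1=s^{-2}+s^2$ and $\sinh\alpha\sinh\beta=s^{-2}-s^2$. It follows that
$\sinh\frac{\alpha+\beta}2=s^{-1}$ and $\sinh\frac{\alpha-\beta}2=s$, so
\begin{equation}
\exp\sum_{n\ge1}nl_n^2=\Big(\frac{\sinh^2\frac{\alpha+\beta}2}{\sinh\alpha\sinh\beta}\Big)^{1/4}
=(1-s^4)^{-1/4}.
\label{freeflux}
\end{equation}
The factors $e^{\pm rl_0}$ cancel between the even and odd problems.
Each of the two fluxes therefore contributes the factor (\ref{freeflux}).

\smallskip\noindent{\it The removed sites.}
Removing the two sites multiplies a determinant by the corresponding $2\times2$ minor of the
resolvent. The off-diagonal entries of this minor vanish as $r\to\infty$.

On the range of $\Pi$, the even and odd resolvents are
$\pm\frac12[1-T_r(a^{\pm1})^{-1}]$.
The corner entries of $T_r^{-1}$ equal $\det T_{r-1}/\det T_r$, which tends to $e^{\mp l_0}$.
The diagonal resolvent at either end of the string is the average of the even and odd
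values, so it tends to
\begin{equation}
G_\pi(z)=\tfrac12\sinh l_0=\frac s2 .
\end{equation}
Without flux, the diagonal resolvent \cite{economou} is, by Landen's transformation,
\begin{equation}
G_0(z)=\frac1zF\Big(\frac{16}{z^2}\Big)=\frac s2F(s^4).
\label{G0}
\end{equation}
Multiplying (\ref{freeflux}) by $G_\pi/G_0$, we obtain
\begin{equation}
D(z)=\frac{(1-m)^{-1/4}}{F(m)},\qquad m=s^4 .
\label{D}
\end{equation}

As a check, (\ref{D}) gives $\log D=4z^{-8}+4\cdot32\,z^{-10}+\cdots$.
Up to orientation and starting point, there is indeed one closed 8-step walk around a
removed site. There are 32 with 10 steps: 12 polygons, and 20 obtained from the 8-step walk
by adding a backtrack.
Related exact results are known for the winding of lattice loops \cite{budd} and for the
branched Green function at the band edge \cite{KW}.

\smallskip\noindent{\it The spectral shift.}
Write $\log D=\sum_nd_nm^n$.
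Off the cut $[1,\infty)$, the integral representation of $F$ shows that
${\rm Re}\,F>0$, so $\log D$ is analytic there.
It grows only logarithmically at $m=1$ and at infinity.
On the cut, $F(1/x+i0)=\sqrt x\,[F(x)+iF(1-x)]$ for $0<x<1$.
Cauchy's formula then gives
\begin{equation}
d_n=\int_0^1\omega(x)x^{n-1}dx,\qquad
\omega(x)=\frac14-\frac1\pi\arctan\frac{F(1-x)}{F(x)} .
\label{dn}
\end{equation}
The function $\omega$ is increasing, and $\omega(1-x)=-\omega(x)$. With $y=1-x$,
\begin{equation}
d_n=\int_{1/2}^1\omega\,(x^{n-1}-y^{n-1})\,dx,\qquad
d_n-d_{n+1}=\int_{1/2}^1\omega\,xy\,(x^{n-2}-y^{n-2})\,dx .
\end{equation}
Therefore $d_1=0$ and $\frac1{64}=d_2=d_3\ge d_4\ge\cdots>0$. Also $d_n\le1/(4n)$.

Parametrize the band by $E=-4\cos\theta$, and define
\begin{equation}
\xi(E)=\frac1\pi\sum_{n\ge2}d_n\sin4n\theta .
\label{xiseries}
\end{equation}
Since $\int_{-4}^4\sin(4n\theta)\,dE/(z-E)=-\pi s^{4n}$, we have
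$\log D=-\int\xi(E)\,dE/(z-E)$. Equivalently,
\begin{equation}
{\cal T}_n=\int nE^{n-1}\xi(E)\,dE .
\label{moments}
\end{equation}
Thus $\xi(E)$ is the number of levels that the flux removes from below $E$.
It is an odd function of $E$, equal to $\pi^{-1}\arg D$ at $m=e^{4i\theta}$.

For $0<\theta<\pi/2$, the known boundary value
$G_0(E+i0)=-\frac14[F(\cos^2\theta)+iF(\sin^2\theta)]$ \cite{economou} can be inserted in
(\ref{G0}) with $s=-e^{i\theta}$. This gives
\begin{equation}
\xi=\frac18+\frac\theta{2\pi}-\frac1\pi\arctan\frac{F(\sin^2\theta)}{F(\cos^2\theta)} .
\label{xi}
\end{equation}
In particular, $\xi$ is bounded.

\subsection{CSS and PFS at zero temperature}

We restore $t$ in the final formulas.
For a Fermi level $\mu=-4t\cos\theta$, define
\begin{align}
\delta(\theta)&=\frac1\pi\int_0^\theta F(\sin^2\theta')\sin\theta'\,d\theta',
\label{delta}\\
\Delta&=4t\int_0^\theta\xi\sin\theta'\,d\theta'
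=\frac{4t}\pi\sum_{n\ge2}d_n\frac{\sin4n\theta\cos\theta-4n\cos4n\theta\sin\theta}{16n^2-1}.
\label{Delta}
\end{align}
The first is the hole concentration.
We show next that the second is the change in the energy of the holon sea when a spinon
binds a flux.

\smallskip\noindent{\it The thermodynamic limit.}
Place two spinons at separation $r$ on the torus, with no broken site and no free vison.
Let $E_{\rm B}$ and $E_{\rm F}$ be the lowest energies of the two types.
The holons see only the parity of the flux at each spinon.
As $\kappa\ge0$, we may take no vison at a B spinon and one at an F spinon.
So $E_{\rm F}-E_{\rm B}$ is $2\kappa$ plus a difference of Fermi-sea energies.

Fix $r$ and the holonomies.
Let $\xi_{r,L}(E)$ be the number of eigenvalues of $A^+$ below $E$ minus that of $A^-$.
It is bounded by the rank of $A^--A^+$.
Each of its moments equals its value on $\mathbb Z^2$ once $L$ is large.
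Hence $\xi_{r,L}$ converges weakly to a bounded function $\xi_r$, and
\begin{equation}
\Omega^-(\mu)-\Omega^+(\mu)=\int_{-4}^\mu\xi_{r,L}\,dE\ \longrightarrow\ \int_{-4}^\mu\xi_r\,dE
\label{Omegar}
\end{equation}
uniformly in $\mu$.

At fixed $N_h$, the energy is $\max_\mu[\Omega(\mu)+\mu N_h]$.
The energy difference thus lies between the values of $\Omega^--\Omega^+$ at the two Fermi
levels, and both of these levels tend to $\mu(\delta)$.
The limit does not depend on the holonomies, so it also holds after minimizing over them.

To let $|r|\to\infty$, note that $\int\xi_r\,dE=0$.
The right side of (\ref{Omegar}) therefore equals $-\frac12\int\xi_r\,\partial_E|E-\mu|\,dE$.
Insert (\ref{dyadic}) with $j_0\to\infty$.
This is allowed because $\xi_r$ is bounded and the derivatives $q'(2^{j_0}(E-\mu))$ of the
partial sums converge boundedly.

The $j$-th term is at most $C2^{-j/4}$, uniformly in $r$ and $\mu$.
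This follows from Lemma 1 with $N\le2$, because removing a site changes $\Tr G$ by at most
the supremum of $|G|$ plus its total variation.
Each term involves an entire function of exponential type.
By its Taylor series and (\ref{moments}), it converges to the same expression with $2\xi$ in
place of $\xi_r$. Dominated convergence now gives
\begin{equation}
\int_{-4}^\mu\xi_r\,dE\ \longrightarrow\ 2\int_{-4}^\mu\xi\,dE=2\Delta ,
\label{limit}
\end{equation}
and the left side is bounded uniformly in $r$ and $\mu$.

\smallskip\noindent{\it The sign of $\Delta$.}
From (\ref{dn}) and (\ref{xiseries}),
\begin{equation}
\pi\xi=\sin4\theta\;I(\cos4\theta),\qquad I(y)=\int_0^1\frac{\omega(x)\,dx}{1-2xy+x^2}.
\end{equation}
Put $Y=(x+x^{-1})/2$. Then
\begin{equation}
\frac d{dy}\Big[\Big(\frac54-y\Big)I(y)\Big]
=\int_0^1\frac{\omega(x)\,(\frac54-Y)}{2x(Y-y)^2}\,dx>0 ,
\end{equation}
because both $\omega$ and $\frac54-Y$ have the sign of $x-\frac12$.
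The antisymmetry of $\omega$ gives $I(-1)<0$, and $I(y)\to+\infty$ as $y\to1$.
So $I$ has exactly one zero, which we write as $\cos4\theta_*$ with $0<\theta_*<\pi/4$.

It follows that $\Delta$ starts from zero and is strictly monotone on four intervals.
It rises up to $\theta_*$, falls up to $\pi/4$, rises up to $\pi/2-\theta_*$, and falls up
to $\pi/2$.

The numbers $b_n=4nd_n/(16n^2-1)$ are positive and strictly decreasing for $n\ge2$.
The depths of the two minima are
\begin{equation}
\kappa_1=-\Delta\Big(\frac\pi4\Big)=\frac{2\sqrt2\,t}{\pi}\sum_{n\ge2}(-1)^nb_n,\qquad
\kappa_2=-\Delta\Big(\frac\pi2\Big)=\frac{4t}\pi\sum_{n\ge2}b_n ,
\label{kappas}
\end{equation}
so $0<\kappa_1<\kappa_2$.
At $\theta=3\pi/8$, the even and the odd $n$ in (\ref{Delta}) each form an alternating series
with decreasing terms and a positive first term. Hence $\Delta(3\pi/8)>0$.
We have proved the main result.

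\begin{theorem}
Let $0<\delta<\delta_0<1/2$, let the couplings be as in Theorem 1, and let
$N_h/L^2\to\delta$. Then
\begin{equation}
\lim_{|r|\to\infty}\lim_{L\to\infty}\frac{E_{\rm F}-E_{\rm B}}2=\kappa+\Delta ,
\end{equation}
with $\delta$ and $\Delta$ given by (\ref{xi})--(\ref{Delta}).
The lightest isolated spinon is a boson where $\kappa+\Delta>0$ and a fermion where
$\kappa+\Delta<0$. On $0<\delta<1/2$ the sign behaves as follows.
\begin{enumerate}
\item If $0\le\kappa<\kappa_1$, it changes exactly three times, at points
\[
0<\delta_1<\delta(\pi/4)<\delta_2<\delta(3\pi/8)<\delta_3<1/2 .
\]
The spinon is a boson below $\delta_1$, a fermion between $\delta_1$ and $\delta_2$, a boson
between $\delta_2$ and $\delta_3$, and a fermion above $\delta_3$.
\item If $\kappa_1<\kappa<\kappa_2$, it changes exactly once, from boson to fermion, at a point
above $\delta(3\pi/8)$.
\item If $\kappa\ge\kappa_2$, the spinon is a boson throughout.
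\end{enumerate}
\end{theorem}

Here $\delta(\pi/4)\approx0.10$ and $\delta(3\pi/8)\approx0.24$.
Since $\delta_0$ may be taken arbitrarily close to $1/2$, all the changes occur within the
range of Theorem 1.
The critical concentrations depend only on $\kappa/t$, and for $\kappa=0$ they are pure numbers.

Near half filling, $\xi\to1/8$ and $\Delta\simeq\pi t\delta/2>0$.
So the spinon is a boson there for every $\kappa\ge0$, as Ref.\cite{IMS} proposed for the t-J
model. Case 2 has the single change drawn in that reference. The re-entrance in case 1 has no
counterpart there.

For a free vison, the same argument applied to (\ref{freeflux}) gives $\xi=1/8-\theta/2\pi$ and
the energy
\begin{equation}
K+t\Big[\frac{1-\cos\theta}2-\frac2\pi(\sin\theta-\theta\cos\theta)\Big].
\end{equation}
This is a closed form for the lattice problem of Ref.\cite{pozo}, and it reproduces their
$1/8$ at the band edge.
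The bracket is negative near $\theta=\pi/2$, so Theorem 1 does need a lower bound on $K$.

The spinons of (\ref{H}) are immobile, but the ordering survives a small hopping.
Let each spinon move within its own finite region through
$-t_s\sum(M^{\rm B}+M^{\rm F})$, keeping only the moves that create no free vison.
This term preserves the type of each spinon and has norm at most $8t_s$ per spinon.
For distant regions, the ordering is thus unchanged wherever $|\kappa+\Delta|>16t_s$.

\subsection{PFS at nonzero temperature}

We now regard $\Delta$ as an even function of $\mu$ that vanishes outside the band.
The free-fermion grand potential at temperature $T$ is the convolution of its $T=0$ value with
$p_T(\mu)=[4T\cosh^2(\mu/2T)]^{-1}$.
Restricting $N_h$ to even values changes the partition function by a relative amount that
is exponentially small in $L^2$.

Consider again the sectors with two distant spinons, no broken site and no free vison.
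We use (\ref{limit}) and sum over the visons on the four plaquettes of each spinon.
The ratio of the statistical weights per spinon is then
\begin{equation}
\frac{{\cal Z}_{\rm F}}{{\cal Z}_{\rm B}}=e^{-(\kappa_T+p_T*\Delta)/T},\qquad
\kappa_T=T\log\frac{1+\tanh^4(\kappa/2T)}{1-\tanh^4(\kappa/2T)} .
\end{equation}
The lines $T_{\rm PFS}(\delta)$, on which the dominant statistics changes, are given by
\begin{equation}
\kappa_T+(p_T*\Delta)(\mu)=0,\qquad\delta=\big\langle(e^{(tE-\mu)/T}+1)^{-1}\big\rangle .
\label{TPFS}
\end{equation}

The kernel $p_T$ is a P\'olya frequency function, so convolution with it cannot increase the
number of sign changes \cite{schoenberg}.
By Sect.4.2, $\kappa_T+\Delta$ changes sign at most six times on the real line.
Hence at each $T$ there are at most three changes of statistics with $\delta<1/2$.

On the other hand, $\log D=O(z^{-8})$ implies $\int\Delta\,\mu^jd\mu=0$ for $0\le j\le5$, and
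the same holds for $p_T*\Delta$.
A nonzero function with these vanishing moments changes sign at least six times.
Otherwise its product with a suitable polynomial of degree at most five would have one sign.
So \emph{for $\kappa=0$ there are exactly three changes at every temperature.}

The vanishing moments also give $|p_T*\Delta|\le Ct^8/T^7$, whereas
$\kappa_T\simeq\kappa^4/(8T^3)$ at large $T$.
So \emph{for $\kappa>0$ the fermionic regions are bounded in temperature.}

The moment argument also explains why the statistics must change when $\kappa=0$.
Take any finite planar graph, with hopping amplitudes of one sign and arbitrary site energies.
Suppose that the shortest cycle around the removed site has length $n_0$.
The traces of $(A^+)^n$ and $(A^-)^n$ agree for $n<n_0$ and differ for $n=n_0$.
Integrating by parts twice, we find that $\Omega^--\Omega^+$ is a nonzero function of $\mu$
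whose moments of order up to $n_0-3$ vanish.
It therefore changes sign at least $n_0-2$ times.
The square lattice, with $n_0=8$, attains this bound.

\section{Conclusions}

We have studied the statistics of spinons in a finite-range, SU(2)-invariant model of electrons
without double occupancy.
Its ground state at finite doping shows the CSS, and in a single Hamiltonian the doping
changes the lightest spinon from a boson into a fermion.
The scenario of Ref.\cite{IMS} is thereby realized without approximation, and the assumed line
$T_{\rm PFS}(\delta)$ is replaced by the exact equation (\ref{TPFS}).

The mechanism is the response of the holon Fermi sea to a flux.
A dilute sea repels the flux, while a denser sea can bind it to the spinon.
A similar binding is known for vacancies in the Kitaev model, where the fermion filling is
fixed \cite{WCM}.

Our results differ from the picture of Ref.\cite{IMS} in two ways.
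The statistics can be re-entrant.
Moreover, its change is a level crossing of two excitations: by Theorem 1, the ground-state
energy density is that of free holons and has no singularity at $\delta_1$, $\delta_2$ or
$\delta_3$.
Likewise, (\ref{TPFS}) describes a change in the majority type of dilute spinons, and we do not
claim a Kosterlitz-Thouless transition there.

Several problems remain.
We have not proved anything about the bare t-J Hamiltonian, which has no auxiliary spins.
Our model has no antiferromagnetic order, and its holons stay fermionic.
The binding energy is small: (\ref{kappas}) gives $6\times10^{-4}<\kappa_1/t<2\times10^{-3}$.
Spinons with a bandwidth comparable to $t$, and interactions among the holons, lie outside the
present solution.

\begin{thebibliography}{99}
\bibitem{anderson} P.~W.~Anderson, Science {\bf 235}, 1196 (1987).
\bibitem{IMS} I.~Ichinose, T.~Matsui and K.~Sakakibara, {\it Statistics of Holons and Spinons
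in the t-J Model}, preprint UT-Komaba 96-7 (1996).
\bibitem{KRC} S.~Kivelson, Phys. Rev. B {\bf 39}, 259 (1989);
N.~Read and B.~Chakraborty, Phys. Rev. B {\bf 40}, 7133 (1989).
\bibitem{SF} T.~Senthil and M.~P.~A.~Fisher, Phys. Rev. B {\bf 62}, 7850 (2000).
\bibitem{NS} C.~Nayak and K.~Shtengel, {\it Microscopic Models of 2D Magnets with
Fractionalized Excitations}, cond-mat/0010242.
\bibitem{QDM} D.~Poilblanc, Phys. Rev. Lett. {\bf 100}, 157206 (2008);
C.~A.~Lamas, A.~Ralko, D.~C.~Cabra, D.~Poilblanc and P.~Pujol, arXiv:1202.3618.
\bibitem{HCM} G.~B.~Hal\'asz, J.~T.~Chalker and R.~Moessner, {\it Doping a topological quantum
spin liquid: slow holes in the Kitaev honeycomb model}, arXiv:1403.3377.
\bibitem{joshi} D.~G.~Joshi, C.~Li, G.~Tarnopolsky, A.~Georges and S.~Sachdev,
Phys. Rev. X {\bf 10}, 021033 (2020).
\bibitem{pozo} O.~Pozo, P.~Rao, C.~Chen and I.~Sodemann, {\it Anatomy of $Z_2$ fluxes in anyon
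Fermi liquids and Bose condensates}, arXiv:2010.11956.
\bibitem{MSP} G.~Misguich, D.~Serban and V.~Pasquier, Phys. Rev. Lett. {\bf 89}, 137202 (2002);
K.~S.~Raman, R.~Moessner and S.~L.~Sondhi, Phys. Rev. B {\bf 72}, 064413 (2005).
\bibitem{NMS} R.~Nandkishore, M.~A.~Metlitski and T.~Senthil,
Phys. Rev. B {\bf 86}, 045128 (2012).
\bibitem{KKSS} R.~K.~Kaul, Y.~B.~Kim, S.~Sachdev and T.~Senthil, {\it Algebraic charge liquids},
arXiv:0706.2187.
\bibitem{lieb} E.~H.~Lieb, Phys. Rev. Lett. {\bf 73}, 2158 (1994);
S.~Bachmann, L.~Goller and M.~Porta, arXiv:2508.21502.
\bibitem{LW} M.~Levin and X.-G.~Wen, {\it Fermions, strings, and gauge fields in lattice spin
models}, cond-mat/0302460.
\bibitem{economou} E.~N.~Economou, {\it Green's Functions in Quantum Physics} (Springer), Ch.~5.
\bibitem{SV} Yu.~Safarov and D.~Vassiliev, {\it The Asymptotic Distribution of Eigenvalues of
Partial Differential Operators} (AMS, 1997).
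\bibitem{BS} A.~B\"ottcher and B.~Silbermann, {\it Introduction to Large Truncated Toeplitz
Matrices} (Springer, 1999), Ch.~5.
\bibitem{budd} T.~Budd, {\it Winding of simple walks on the square lattice}, arXiv:1709.04042.
The loop generating functions given there contain the information in (\ref{freeflux}).
\bibitem{KW} R.~W.~Kenyon and D.~B.~Wilson, {\it The Green's function on the double cover of the
grid and application to the uniform spanning tree trunk}, arXiv:1708.05381.
\bibitem{schoenberg} I.~J.~Schoenberg, J. Analyse Math. {\bf 1}, 331 (1951);
S.~Karlin, {\it Total Positivity} (Stanford University Press, 1968).
\bibitem{WCM} A.~J.~Willans, J.~T.~Chalker and R.~Moessner,
Phys. Rev. Lett. {\bf 104}, 237203 (2010).
\end{thebibliography}
\end{document}
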